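# Exact ruin asymptotics for Hawkes processes at every premium rate and application to stop-loss contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to asymptotic equivalence, the ruin probability of an insurer whose light-tailed claims arrive according to a Hawkes process. There is a critical premium rate. Below it, the Cramér–Lundberg approximation $Ce^{-Ru}$ holds if and only if the kernel has a finite first moment. At and above it, the approximation fails. For kernels of order $O(t^{-4-\delta})$, it is replaced by $Cu^{-(1+\nu)/2}e^{-\theta_*u}$ and $Cu^{-5/6}e^{-\theta_*u-Ku^{1/3}}$ respectively, with explicit $\theta_*$, $\nu$ and $K$. The same three regimes govern the workload of the Hawkes/GI/1 queue. We also obtain the exact asymptotics of stop-loss premiums at a fixed maturity.

## 1 Introduction

The central quantity of collective risk theory is the probability $\psi(u)$ that an insurer with initial capital $u$ and premium rate $p$ is eventually ruined. For Poisson arrivals and light-tailed claims, the Cramér–Lundberg theorem gives $\psi(u)\sim Ce^{-Ru}$. Cyber losses, among others, come in cascades, and Hawkes processes are a standard model for them. Hillairet, Réveillac and Rosenbaum (2021) [13], the starting point of this work, ask how much self-excitation adds to the price of a cover. They expand stop-loss premiums in terms of "shifted" Hawkes processes, which have claims enforced at given dates, and deduce lower and upper bounds. These bounds leave open the true size of the risk in the tail.

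For ruin, Stabile and Torrisi (2010) [20] found the logarithmic decay rate of $\psi$. Their result was extended to marked processes by Karabash and Zhu (2015) [14] and to multivariate ones by Karim et al. (2022) [15]. For the exponential kernel, where the intensity is Markov, Dassios and Zhao (2012) [5] developed a martingale approach and Palmowski et al. (2023) [18] proved the Cramér–Lundberg approximation.

These asymptotics are expressed through an adjustment coefficient, that is, a positive root of $\Gamma(\theta)=p\theta$, where $\Gamma$ is the limiting cumulant function of the losses. But $\Gamma$ is finite at the endpoint $\theta_*$ of its domain, so the root disappears when $p$ exceeds $p_*=\Gamma(\theta_*)/\theta_*$. The restriction $p<p_*$ is stated explicitly in [14]. To our knowledge, two questions were open. Does the Cramér–Lundberg approximation hold for non-exponential kernels? What replaces it when $p\ge p_*$, even for the exponential kernel? Analytic results are also scarce for the single-server queue with Hawkes input; see Koops et al. (2018) [16] and Chen and Hong (2023) [3].

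This paper makes two contributions.

1. We prove local limit theorems for the number of claims, at the critical exponential tilt (Theorem 3.4) and at a fixed horizon (Theorem 3.5). The main tool is a uniform comparison, for complex values of the tilt, between a nonlinear renewal equation and a Riccati equation.

2. We answer both questions in Theorem 4.1, our main result:
$$
\psi(u)\sim C\times\begin{cases}e^{-Ru},&p<p_*,\\ u^{-(1+\nu)/2}\,e^{-\theta_*u},&p=p_*,\\ u^{-5/6}\,e^{-\theta_*u-Ku^{1/3}},&p>p_*.\end{cases}
$$
Thus raising the premium beyond $p_*$ no longer improves the exponential rate. In that regime ruin occurs within a time of order $u^{1/3}$. Corollary 4.4 treats the queue, and Theorem 4.5 treats the stop-loss quantities of [13].

Several ideas come from elsewhere. Decomposition at a last passage time goes back to Beneš [2]. Critical nonlinear renewal equations were studied by Chover and Ney [4]. Our use of a nearly conserved quantity follows the analysis of tree heights by Flajolet and Odlyzko [8], and the Fatou coordinates of complex dynamics. The form $n^{-5/6}e^{-cn^{1/3}}$ is known for height-weighted Dyck paths and plane trees, where generating functions are explicit; see Guttmann [11], Durhuus and Ünel [6], and also [1]. Part (a) of Theorem 3.4 is close to the precise deviations of Gao and Zhu [9].

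Section 2 introduces pending claims and their generating functions. Section 3 contains the local limit theorems, and Section 4 the results on ruin, queues and reinsurance. The longer estimates are collected in Section 5.

## 2 Hawkes processes and pending claims

Let $\mu>0$, and let $\Phi:\mathbb R_+\to\mathbb R_+$ be bounded with $\rho:=\|\Phi\|_1\in(0,1)$. We set
$$
\phi=\Phi/\rho,\quad \bar\phi(s)=\int_s^\infty\phi,\quad m=\int_0^\infty s\phi(s)\,ds,\quad b=\mu/\rho,\quad \zeta_*=e^{\rho-1}/\rho>1.
$$
Some results use the assumption
$$
\Phi(s)\le C(1+s)^{-4-\delta}\quad\text{for some }\delta\in(0,1/2].\tag{K}
$$
The letters $c,C$ denote positive constants that may change from line to line, and $*$ is convolution on $\mathbb R_+$.

### 2.1 The cluster representation

By Hawkes and Oakes [12], the process $H$ with intensity $\mu+\int_{(0,t)}\Phi(t-s)\,dH_s$ can be built as follows. Immigrant claims arrive at Poisson rate $\mu$. Each claim, of date $s$, independently has children at the points of a Poisson process of intensity $\Phi(\cdot-s)$. We also allow an independent finite random set $\Pi_0\subset(0,\infty)$ of additional claims, each starting its own cluster.

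**Definition 2.1 (Pending claims).** A claim is *pending* at time $t$ if it occurs after $t$ and either belongs to $\Pi_0$ or has a parent of date at most $t$. We denote by $\Pi_t$ the finite configuration of the remaining delays of these claims. We call $\Pi_0$ *admissible* if $\mathbb E[z_1^{|\Pi_0|}]<\infty$ for some $z_1>1/\rho$.

Given the past and $\Pi_t$, the process after $t$ is a copy of $H$ started from $\Pi_t$. We always assume that $\Pi_0$ is admissible.

### 2.2 Generating functions

Fix $z_0\in(1,1/\rho)$ and a Borel map $z:(0,\infty)\to[0,z_0]$. Write $z^\Pi=\prod_{r\in\Pi}z(r)$ and
$$
\Psi_n(t)=\zeta_*^n\,e^{-(b-\mu)t}\,\mathbb E\big[z^{\Pi_t};H_t=n\big],\qquad G_t(\varepsilon)=\sum_{n\ge0}\Psi_n(t)e^{n\varepsilon}.
$$
For $\varepsilon\in\mathbb C$, let $y=y^\varepsilon$ solve
$$
y_s=\exp\Big(\varepsilon+\int_0^\infty\phi(r)y_{s-r}\,dr\Big)-1\quad(s\ge0),\qquad y_s=\rho z(-s)-1\quad(s<0).\tag{2.1}
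$$
We use the standard properties of such Volterra equations. The solution is unique, continues as long as it is bounded, and is analytic in $\varepsilon$. Real solutions obey the comparison principle.

**Lemma 2.2.** *Let $\varepsilon_0\in\mathbb R$ be such that $y^{\varepsilon_0}$ exists on $[0,t]$ with $1+y^{\varepsilon_0}\le\rho z_1$. For $\operatorname{Re}\varepsilon\le\varepsilon_0$, we have $|1+y^\varepsilon|\le1+y^{\varepsilon_0}$ and*
$$
G_t(\varepsilon)=J_t(\varepsilon)\exp\Big(b\int_0^ty_s\,ds\Big),\qquad J_t(\varepsilon)=\mathbb E\prod_{r\in\Pi_0}\frac{1+y_{t-r}}\rho.\tag{2.2}
$$
*Moreover, for real $\xi$,*
$$
|G_t(\varepsilon_0+i\xi)|\le G_t(\varepsilon_0)\exp\big(-be^{\varepsilon_0-1}t(1-\cos\xi)\big).\tag{2.3}
$$

*Proof.* Put $\zeta=\zeta_*e^\varepsilon$. For one cluster rooted at $0$, with $N_s$ claims up to time $s$, let $F_s=\mathbb E[\zeta^{N_s}z^{\Pi_s}]$. Set $F_s=z(-s)$ for $s<0$. Conditioning on the children of the root gives
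$$
F_s=\zeta\exp\int_0^\infty\Phi(r)(F_{s-r}-1)\,dr.\tag{2.4}
$$
This is (2.1) for $y=\rho F-1$. For real $\varepsilon$, truncating the generations shows that $F$ is the minimal nonnegative solution, so it is finite at $\varepsilon_0$. The exponential formula for the immigrants gives (2.2).

Finally, $1+y_s$ is a power series in $e^\varepsilon$ with nonnegative coefficients. A childless root contributes $e^{\varepsilon-1}$ to it, which gives (2.3). ∎

Since $y^0\le0$ by comparison, we may always take $\varepsilon_0=0$. We use (2.2) to extend $G_t$ to other complex $\varepsilon$.

**Remark 2.3.** A deterministic $\Pi_0$ gives the shifted Hawkes processes of [13]. A given finite history produces a Poisson $\Pi_0$ with finite mean. Both are admissible.

So is the stationary process if $m<\infty$. Indeed, choose $z_1>1/\rho$ with $q:=(e^{\rho(z_1-1)}-1)/(z_1-1)<1$, and solve (2.4) with $\zeta=1$ and $z=z_1$. Then $1\le F\le z_1$, and convexity gives $F_s-1\le q\int\phi(r)(F_{s-r}-1)dr$. Hence $\mathbb E[z_1^{|\Pi_0|}]=\exp(\mu\int_0^\infty(F-1))$ is finite.

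## 3 Local limit theorems for Hawkes processes

### 3.1 The equation near the critical tilt

Whenever (K) is used in a proof, we choose the unit of time so that $m=1/2$. For small $\varepsilon$ and $y$, equation (2.1) then resembles $y'=2\varepsilon+y^2$. Accordingly, put
$$
\omega=\sqrt{2\varepsilon}\ \ (\operatorname{Re}\omega\ge0),\qquad \chi_s=\frac{\sin\omega s}{\omega},\qquad W_s=-\frac{\chi'_s}{\chi_s},\qquad d_s=1\vee\min\Big(s,\Big|s-\frac\pi\omega\Big|,\frac1{|\omega|}\Big).
$$
Then $W'=\omega^2+W^2=\chi^{-2}$, and $d$ is $1$-Lipschitz. For $\omega=0$ we have $\chi_s=s$ and $d_s=1\vee s$. Given $D\ge1$, let
$$
\varepsilon_t=\frac{\pi^2}{2(t+D)^2},\qquad \mathcal D_t=\big\{\varepsilon:\ |\varepsilon|\le3t^{-1/3},\ \operatorname{Re}\varepsilon\le\varepsilon_t+|\operatorname{Im}\varepsilon|\big\}.
$$

**Lemma 3.1.** *For $t$ large, $\varepsilon\in\mathcal D_t$ and $1\le s\le t$, the following hold with absolute constants.*

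*(i) If $|\omega|(t+D)\ge2\pi$, then $|\operatorname{Im}\omega|\ge c|\omega|$.*

*(ii) $d_s\ge c\min(s,\,t+D-s,\,1/|\omega|)$.*

*(iii) $|\chi_s|\asymp d_se^{s|\operatorname{Im}\omega|}$, $|W_s|\le C/d_s$, and $|\log\chi_s|\le C(1+\log d_s+|\omega|s)$, the branch being continuous in $s$ with $\log(\chi_s/s)\to0$ as $s\to0$.*

*Proof.* In case (i) we have $\operatorname{Re}\omega^2\le|\omega|^2/4+|\operatorname{Im}\omega^2|$, which keeps $\arg\omega$ away from $0$. It follows that $|s-\pi/\omega|\ge c/|\omega|$. Outside this case, divide $|\pi^2-\omega^2s^2|\ge c(t+D-s)/(t+D)$ by $|\omega||\pi+\omega s|\le C/(t+D)$. This proves (ii).

The point $x=\omega s$ lies in the closed set $\{\operatorname{Re}x\ge0,\ \operatorname{Re}x^2\le\pi^2+|\operatorname{Im}x^2|\}$. This set meets the real axis in $[0,\pi]$, and on it $|\operatorname{Im}x|\ge c|x|$ when $|x|\ge2\pi$. Hence $|\sin x|\asymp\min(|x|,|x-\pi|,1)e^{|\operatorname{Im}x|}$ there. The argument of $\sin x$ is controlled by writing $\sin x=\frac i2e^{-ix}(1-e^{2ix})$ for $\operatorname{Im}x>0$, and by symmetry. ∎

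The next two propositions are proved in Section 5.

**Proposition 3.2.** *Assume (K). There are $D$ and $t_1$ such that, for $t\ge t_1$ and $\varepsilon\in\mathcal D_t$, the solution of (2.1) exists on $[0,t]$, satisfies $|1+y|\le\rho z_1$, and*
$$
|y_s-W_s|\le Cd_s^{-7/4},\qquad1\le s\le t.
$$

**Proposition 3.3.** *Assume (K). As $t\to\infty$, $y^{\varepsilon_t}_{t+D-r}$ converges locally uniformly in $r\in[D,\infty)$ to a continuous function $\hat y(r)=1/r+O(r^{-7/4})$.*

Proposition 3.2 and Lemma 3.1(ii) give $\int_0^ty=-\log\chi_t+O(1+t|\omega|^{7/4})$, and $J_t$ is bounded. By Lemma 3.1(i) and (iii), after increasing $t_1$,
$$
|G_t(\varepsilon)|\le Cd_t^{-b}e^{-c|\omega|t},\qquad\varepsilon\in\mathcal D_t.\tag{3.1}
$$
We also set $I=\int_0^1y^0_s\,ds+\int_1^\infty(y^0_s+1/s)\,ds$, which is finite.

### 3.2 Long horizons

For $\operatorname{Re}\varepsilon\le0$, let $\gamma(\varepsilon)=-1+\sum_{n\ge1}\frac{n^{n-1}}{n!}e^{n(\varepsilon-1)}$. It satisfies $1+\gamma=e^{\varepsilon+\gamma}$, $|1+\gamma|\le1$ and $\gamma(0)=0$. Let $g_b$ be the continuous probability density on $\mathbb R_+$ with Laplace transform $(\sqrt{2\lambda}/\sinh\sqrt{2\lambda})^b$; see [19].

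**Theorem 3.4.** *Below, limits are taken as $t\to\infty$, and upper bounds hold for all $n\ge1$ and $t\ge0$.*

*(a) Assume $m<\infty$ and fix $\varepsilon<0$. Let $\ell=b\gamma'(\varepsilon)$, let $\varphi$ be the centred Gaussian density of variance $b\gamma''(\varepsilon)$, and put $\tilde\Psi_n(t)=e^{n\varepsilon-b\gamma(\varepsilon)t}\Psi_n(t)$. For some $C_1>0$, uniformly in $n$,*
$$
\sqrt t\,\tilde\Psi_n(t)=C_1\varphi\Big(\frac{n-\ell t}{\sqrt t}\Big)+o(1),\qquad\tilde\Psi_n(t)\le\frac C{\sqrt n}e^{-c|n-\ell t|/\sqrt n}.
$$

*(b) Assume (K) and $m=1/2$. For some $C_2>0$, uniformly in $n$,*
$$
t^{b+2}\Psi_n(t)=C_2\,g_b(n/t^2)+o(1),\qquad\Psi_n(t)\le C(1+t)^{-b-2}e^{-cn/(1+t)^2}.
$$

*(c) Assume (K) and $m=1/2$. There is a continuous function $g\ge0$ on $(0,\infty)$, strictly positive if $\Pi_0=\emptyset$, such that*
$$
t^3e^{\pi^2n/(2t^2)}\Psi_n(t)\to g(x)\ \text{ when }n/t^3\to x>0,\qquad\Psi_n(t)\le Ce^{-n\varepsilon_{t+t_1}}.
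$$

*The limits do not change if $z$ is modified on a Lebesgue null set.*

*Proof.* The last assertion will be visible from the formulas for the limits.

(a) For $\operatorname{Re}\varepsilon<0$, both $y$ and $\gamma$ have nonpositive real parts. Therefore
$$
|y_s-\gamma|\le e^{\operatorname{Re}\varepsilon}\int_0^\infty\phi(r)|y_{s-r}-\gamma|\,dr.
$$
Iterating bounds $|y-\gamma|$ by $2\sum_{j\ge1}e^{j\operatorname{Re}\varepsilon}\phi^{*(j-1)}*\bar\phi$, which is integrable and tends to $0$. Thus $G_t(\varepsilon)e^{-b\gamma(\varepsilon)t}$ is locally bounded, uniformly in $t$, and converges locally uniformly. Its limit is positive for real $\varepsilon$. Fourier inversion, with (2.3) providing domination, gives the Gaussian limit.

Inversion on the line through $\varepsilon+h$, for small real $h$, gives
$$
\tilde\Psi_n(t)\le C(1+t)^{-1/2}\exp\big(-h(n-\ell t)+Ch^2t\big).
$$
Take $h=\pm c/\sqrt n$ with $c$ small, and use $\ell t\le n+|n-\ell t|$. This gives the stated bound with prefactor $(1+t)^{-1/2}$. If $\ell t\ge n/2$, that prefactor is $O(n^{-1/2})$. Otherwise half of the exponential factor is $O(n^{-1/2})$.

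(b) Take $\varepsilon=\lambda/t^2$ with $\operatorname{Re}\lambda=1$. For fixed $\lambda$, we have $d_s\ge cs$ on $[1,t]$. Proposition 3.2 and dominated convergence give
$$
t^bG_t(\lambda/t^2)\to C_2\big(\sqrt{2\lambda}/\sin\sqrt{2\lambda}\big)^b,\qquad C_2=e^{bI}\,\mathbb E\big[\rho^{-|\Pi_0|}\big].
$$
On this line $d_t\ge c\min(t,1/|\omega|)$. So (3.1) bounds the left side by $Ce^{-c\sqrt{|\lambda|}}$ for $|\operatorname{Im}\varepsilon|\le t^{-1/3}$. For $t^{-1/3}\le|\operatorname{Im}\varepsilon|\le\pi$, (2.3) gives $|G_t|\le Ce^{-ct^{1/3}}$. Fourier inversion proves both assertions for large $t$. For bounded $t$, use the upper bound in (c).

(c) The upper bound holds because $G_t(\varepsilon_{t+t_1})\le C$ for all $t\ge0$: by Proposition 3.2 and Lemma 3.1(ii), $\int_0^ty=-\log\chi_t+O(1)$ with $\chi_t\ge c$ when $t\ge1$.

For real $\lambda\le0$, we have $\varepsilon_t+\lambda/t^3=\varepsilon_{t'}$ with $t'-t\to|\lambda|/\pi^2$. Put $r=D+|\lambda|/\pi^2$. Split $\int_1^t(y-W)$ at $t/2$ and apply dominated convergence to each half, using Propositions 3.2 and 3.3. We obtain
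$$
G_t\Big(\varepsilon_t+\frac\lambda{t^3}\Big)\to\hat G(\lambda):=r^{-b}\exp\Big(bI+b\int_r^\infty\big(\hat y(s)-\tfrac1s\big)ds\Big)\,\mathbb E\prod_{s\in\Pi_0}\frac{1+\hat y(r+s)}\rho.\tag{3.2}
$$
By (3.1) and Vitali's theorem, the convergence extends to the domain $\operatorname{Re}\lambda<|\operatorname{Im}\lambda|$, with a bounded analytic limit $\hat G$.

Now write
$$
\Psi_n(t)=\frac1{2\pi i}\int_{\varepsilon_t-i\pi}^{\varepsilon_t+i\pi}G_t(\varepsilon)e^{-n\varepsilon}d\varepsilon.
$$
Replace the part $|\operatorname{Im}\varepsilon|\le t^{-1/3}$ of the contour by the segments $\varepsilon_t+s(1\pm2i)$, $0\le s\le t^{-1/3}/2$, followed by two horizontal segments. By (3.1) and (2.3), the horizontal and remaining vertical parts contribute $O(e^{-n\varepsilon_t-ct^{1/3}})$. On the slanted parts, dominated convergence gives
$$
t^3e^{n\varepsilon_t}\Psi_n(t)\to\tilde g(x):=\frac1{2\pi i}\int\hat G(\lambda)e^{-\lambda x}d\lambda,
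$$
the integral being along the rays $\mathbb R_+(1\pm2i)$. The function $\tilde g$ is nonnegative and real analytic, and $g(x)=e^{\pi^2Dx}\tilde g(x)$.

It remains to prove positivity when $\Pi_0=\emptyset$. The law with mass $\Psi_n(t)e^{n\varepsilon_t}/G_t(\varepsilon_t)$ at $n/t^3$ is then compound Poisson. By (3.2), it converges to an infinitely divisible law on $\mathbb R_+$, whose density on $(0,\infty)$ is $\tilde g/\hat G(0)$. Since $\hat G(\lambda)\asymp|\lambda|^{-b}$ as $\lambda\to-\infty$, this law has no atom at $0$ and no drift. Its Lévy measure $\Lambda$ therefore charges every interval $(0,h)$. Mecke's formula gives
$$
x\tilde g(x)=\int_{(0,x)}\tilde g(x-s)\,s\,\Lambda(ds)
$$
for almost every $x$. By Fatou's lemma, the inequality $\ge$ holds for every $x$. As the zeros of $\tilde g$ are isolated, the right side is positive. ∎

### 3.3 A fixed horizon

**Theorem 3.5.** *Let $\Pi_0=\emptyset$ and $T>0$. Let $\Phi$ be locally Lipschitz with $\Phi(0)>0$, and put $\alpha=\mu/\Phi(0)$. There are $\zeta_T>\zeta_*$ and $C_T>0$ such that*
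$$
\mathbb P[H_T=n]\sim C_T\,n^{\alpha-1}\zeta_T^{-n},\qquad n\to\infty.
$$
*Here $\zeta_T$ is the value of $\zeta$ for which the solution of (2.4) with $z=1$ explodes at time $T$.*

The proof is in Section 5.4.

## 4 Ruin probabilities and stop-loss contracts

### 4.1 The risk process and the main result

Let $(X_i)$ be i.i.d. positive claim sizes, independent of the arrivals. Put $S_n=X_1+\dots+X_n$, $L_t=S_{H_t}$, $M(\theta)=\mathbb E[e^{\theta X_1}]$ and $a_\theta=M'(\theta)/M(\theta)$. We assume that
$$
M(\theta_*)=\zeta_*\quad\text{for some }\theta_*>0\text{ near which }M\text{ is finite}.
$$
This holds, for instance, for bounded or gamma claims. Lattice claims are allowed.

Almost surely $L_t/t\to p_0:=\mu\mathbb E[X_1]/(1-\rho)$. For $p>p_0$ and $u>0$, define
$$
\psi(u)=\mathbb P\big[L_t-pt\ge u\text{ for some }t\ge0\big],\qquad\sigma_u=\sup\{t:L_t-pt\ge u\}.
$$
For $\theta\in[0,\theta_*]$, let
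$$
\varepsilon(\theta)=\log(M(\theta)/\zeta_*),\qquad \Gamma(\theta)=b\gamma(\varepsilon(\theta))+b-\mu.
$$
The function $\Gamma$ is strictly convex, with $\Gamma(0)=0$ and $\Gamma'(0)=p_0$. Set
$$
p_*=\frac{\Gamma(\theta_*)}{\theta_*}=\frac{\mu(1-\rho)}{\rho\,\theta_*}>p_0.
$$

**Theorem 4.1.** *Let $\Pi_0$ be admissible. In each case below, $C\in(0,\infty)$ and $u\to\infty$.*

*(i) Let $p_0<p<p_*$, and let $R\in(0,\theta_*)$ solve $\Gamma(R)=pR$. If $m<\infty$, then $\psi(u)\sim Ce^{-Ru}$. If $m=\infty$, then $\psi(u)=o(e^{-Ru})$.*

*(ii) Let $p=p_*$ and assume (K). Then*
$$
\psi(u)\sim C\,u^{-(1+\nu)/2}\,e^{-\theta_*u},\qquad\nu=2m\mu/\rho.
$$

*(iii) Let $p>p_*$ and assume (K). With $\Delta=\theta_*(p-p_*)$,*
$$
\psi(u)\sim C\,u^{-5/6}\exp\big(-\theta_*u-Ku^{1/3}\big),\qquad K=\frac32\Big(\frac{4\pi^2m^2\Delta^2}{a_{\theta_*}}\Big)^{1/3}.
$$
*Moreover, put $t_u=2Ku^{1/3}/(3\Delta)$. Conditionally on ruin, $(\sigma_u-t_u)/\sqrt{t_u/(3\Delta)}$ converges in law to a standard Gaussian variable.*

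**Remark 4.2.** The initial condition, and hence any stress scenario of [13], affects only $C$. As $\rho\uparrow1$ we have $p_*/p_0\to2$, so regime (iii) begins at a safety loading of about 100%. We do not give $C$ in closed form, and we do not treat $p\ge p_*$ for kernels violating (K).

### 4.2 A last passage formula

For a finite configuration $\mathbf r$, let $Q(\mathbf r)=\mathbb P[L_s<ps\text{ for all }s>0\mid\Pi_0=\mathbf r]$. Put $\tau_n=(S_n-u)/p$. For a nonnegative function $F$ of configurations, set
$$
\psi_F(u)=\sum_{n\ge1}\mathbb E\Big[\mathbf 1_{\{\tau_n>0\}}\,\mathbb E[F(\Pi_t);H_t=n]\big|_{t=\tau_n}\Big].
$$
We write $\psi_z$ when $F(\mathbf r)=z^{\mathbf r}$.

**Proposition 4.3.** *We have $\psi=\psi_Q$. Moreover, for $0\le\theta\le\theta_*$,*
$$
e^{\theta u}\psi_z(u)=\sum_{n\ge1}\mathbb E^\theta\Big[\mathbf 1_{\{\tau_n>0\}}\,e^{n\varepsilon(\theta)+(b-\mu-p\theta)\tau_n}\,\Psi_n(\tau_n)\Big],\tag{4.1}
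$$
*where under $\mathbb P^\theta$ the claim law is tilted by $e^{\theta x}/M(\theta)$.*

*Proof.* The process $L_t-pt$ tends to $-\infty$ and has only upward jumps. On the event of ruin it therefore equals $u$ at time $\sigma_u$, so $\sigma_u=\tau_n$ for $n=H_{\sigma_u}$. Ruin is thus the disjoint union over $n$ of the events
$$
\{\tau_n>0,\ H_{\tau_n}=n,\ L_{\tau_n+s}-L_{\tau_n}<ps\text{ for all }s>0\}.
$$
Condition on $X_1,\dots,X_n$ and apply the Markov property of $\Pi$ to get $\psi=\psi_Q$. Formula (4.1) follows by changing measure, since $S_n=u+p\tau_n$. ∎

### 4.3 Proof of Theorem 4.1

Let $\mathcal R(u)$ be the asserted equivalent, without its constant. Steps 1–3 show that $\psi_z(u)/\mathcal R(u)$ has a finite limit $C(z)$ for every $z$, and that $C(z)>0$ if $\Pi_0=\emptyset$. Step 4 passes from $z$ to $Q$.

**Step 1: $p<p_*$.** Take $\theta=R$ in (4.1). The summand becomes $\mathbb E^R[\mathbf 1_{\{\tau_n>0\}}\tilde\Psi_n(\tau_n)]$. Write $a=a_R$, $q=\ell a/p-1$ and $n_1=\ell u/(pq)$. Here $q=\Gamma'(R)/p-1>0$, and
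$$
n-\ell\tau_n=-q(n-n_1)-\frac\ell p(S_n-an).
$$
For small $c$, the expectation $\mathbb E^R[e^{c|S_n-an|/\sqrt n}]$ is bounded in $n$. By Theorem 3.4(a), the summand is thus at most $Cn^{-1/2}e^{-c|n-n_1|/\sqrt n}$.

If $(n-n_1)/\sqrt{n_1}\to x$, then $\tau_n/n_1\to1/\ell$ in probability. By the central limit theorem, $\sqrt{n_1}$ times the summand tends to $C_1\sqrt\ell\,\mathbb E[\varphi(\sqrt\ell(qx+Z))]$, with $Z$ Gaussian. Dominated convergence and integration over $x$ give $C(z)=C_1/q$.

Suppose now that $m=\infty$, and take $z=1$. For real $\varepsilon$ near $\varepsilon(R)$, the initial value $\rho-1$ in (2.1) is strictly below $\gamma(\varepsilon)$. Hence $y\le\gamma$, and
$$
\gamma-y_s\ge c\int_0^\infty\phi(r)(\gamma-y_{s-r})\,dr\ge c\bar\phi(s).
$$
As $\bar\phi$ is not integrable, $G_t(\varepsilon)e^{-b\gamma(\varepsilon)t}\to0$ uniformly for these $\varepsilon$. The upper bound of Theorem 3.4(a) then holds with an extra bounded factor tending to $0$ as $t\to\infty$. The preceding argument gives $\psi\le\psi_1=o(e^{-Ru})$.

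**Step 2: $p=p_*$.** Take $m=1/2$, so that $\nu=b$. Changing the time unit leaves $\nu$ and $K$ unchanged. Write $a=a_{\theta_*}$ and $n_0=u/a$. In this step and the next, (4.1) reads
$$
e^{\theta_*u}\psi_z(u)=\sum_n\mathbb E^{\theta_*}\big[\mathbf 1_{\{\tau_n>0\}}e^{-\Delta\tau_n}\Psi_n(\tau_n)\big],
$$
with $\Delta=0$ here.

Let $U_u=\sum_n\mathbb P^{\theta_*}[\tau_n\in\cdot\,]$. The renewal function of $(S_n)$ is $x/a+O(1)$, by Wald's identity and Lorden's inequality [17]. Hence, uniformly in $u$ and $0\le s<t$,
$$
U_u((s,t])=p(t-s)/a+O(1).\tag{4.2}
$$
Chernoff's inequality with parameter $\pm2/(a\sqrt u)$ gives, for fixed $A$ and large $u$,
$$
\mathbb P^{\theta_*}[0<\tau_n\le A\sqrt u]\le C_A\,e^{-|n-n_0|/\sqrt u}.\tag{4.3}
$$

By Theorem 3.4(b) and (4.2), the terms with $\tau_n>A\sqrt u$ contribute $O((A\sqrt u)^{-b-1})$. Among the others, those with $|n-n_0|>u^{0.6}$ are negligible by (4.3). The remaining terms with $\tau_n\le\sqrt u/A$ contribute $O(A^{b+2}e^{-cA^2}u^{-(b+1)/2})$. In what is left, $\Psi_n(t)=t^{-b-2}(C_2g_b(n_0/t^2)+o(1))$ uniformly. Using (4.2), and letting $u$ and then $A$ tend to infinity, we get
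$$
e^{\theta_*u}\psi_z(u)\sim\frac{pC_2}a\int_0^\infty t^{-b-2}g_b(n_0/t^2)\,dt=\frac{pC_2}{2a}\,n_0^{-(b+1)/2}\int_0^\infty x^{(b-1)/2}g_b(x)\,dx.
$$

**Step 3: $p>p_*$.** The function $E(t)=\Delta t+\pi^2n_0/(2t^2)$ is minimal at $t_u=(\pi^2n_0/\Delta)^{1/3}$, where
$$
E(t_u)=\tfrac32\Delta t_u=Ku^{1/3},\qquad E''(t_u)=3\Delta/t_u.
$$
We discard four groups of terms in turn, using the upper bound of Theorem 3.4(c).

- The terms with $\tau_n>\sqrt u$ contribute $O(e^{-\Delta\sqrt u})$, by (4.2).
- Those with $|n-n_0|>u^{0.9}$ contribute $O(e^{-u^{0.4}/2})$, by (4.3).
- Those with $\tau_n\notin[t_u/2,2t_u]$ contribute $O(e^{-(1+c)E(t_u)})$, since now $n\sim n_0$.
- On $[t_u/2,2t_u]$ we have $e^{-\Delta t}\Psi_n(t)\le C\exp(-E(t_u)+C|n-n_0|u^{-2/3})$. By (4.3), the terms with $|n-n_0|>u^{0.6}$ contribute $O(e^{-E(t_u)-u^{0.1}/3})$.

For the remaining terms, $n/t^2=n_0/t^2+o(1)$. The last estimate also allows us to restore all values of $n$ after replacing $n$ by $n_0$. So, up to negligible errors,
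$$
e^{\theta_*u}\psi_z(u)=\int_{t_u/2}^{2t_u}t^{-3}\big(g(n_0/t^3)+o(1)\big)e^{-E(t)}\,U_u(dt).
$$
The peak has width $\sqrt{t_u}\to\infty$, so (4.2) and Laplace's method give
$$
e^{\theta_*u}\psi_z(u)=\Big(\frac pa\,g\Big(\frac\Delta{\pi^2}\Big)+o(1)\Big)\sqrt{\frac{2\pi}{3\Delta}}\;t_u^{-5/2}\,e^{-Ku^{1/3}}.
$$
Since $t_u^{-5/2}$ is proportional to $u^{-5/6}$, this is the required form. Restricting the sum to $\tau_n\le t_u+x\sqrt{t_u/(3\Delta)}$ multiplies every $C(z)$ by the standard Gaussian distribution function at $x$.

**Step 4: from $z$ to $Q$.** Define measures on finite configurations by $\int F\,d\mathcal M_u=\psi_F(u)/\mathcal R(u)$. Their mean measures are $\mathfrak n_u(B)=\int\mathbf r(B)\,\mathcal M_u(d\mathbf r)$. The choice $z=z_0$ bounds an exponential moment of $|\mathbf r|$, uniformly for large $u$.

For a Borel set $B$, the analytic functions $\zeta\mapsto\int\zeta^{\mathbf r(B)}d\mathcal M_u$ are bounded on $|\zeta|<z_0$ and converge on $[0,z_0)$. Their derivatives $\mathfrak n_u(B)$ at $1$ therefore converge, to a limit $\mathfrak n(B)$. By Nikodym's convergence theorem, $\mathfrak n$ is a finite measure. It vanishes on Lebesgue null sets, by the last assertion of Theorem 3.4.

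Hence $(\mathcal M_u)$ is tight as $u\to\infty$. It converges weakly to a finite measure $\mathcal M$, which is determined by the values $C(z)$ for continuous $z$. For open $O$ we have $\mathcal M(\mathbf r(O)>0)\le\mathfrak n(O)$. Thus $\mathcal M$-almost every configuration avoids the countable set
$$
B_0=\{s:\mathbb P[S_n=ps]>0\text{ for some }n\ge1\}.
$$

The function $Q$ is continuous at each such $\mathbf r$. Indeed, dates outside $\mathbf r$ have diffuse laws, so almost surely no claim date $s$ satisfies $L_s=ps$. Since also $ps-L_s\to\infty$, a sufficiently small translation of the clusters rooted at $\mathbf r$ does not change the event defining $Q$. It follows that $\psi(u)/\mathcal R(u)\to\int Q\,d\mathcal M$. The same argument applied to the restricted sums of Step 3 gives the limit law of $\sigma_u$.

Finally, removing $\Pi_0$ decreases $\psi$, so we may check positivity with $\Pi_0=\emptyset$. Taking $z=0$ gives $\psi\ge Q(\emptyset)\psi_0$, and $C(0)>0$. Moreover $Q(\emptyset)\ge e^{-\mu u/p}(1-\psi(u))$, which is positive for large $u$. ∎

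### 4.4 The single-server queue

Let $H$ be stationary, and let $V=\sup_{t\ge0}(L[-t,0]-pt)$ be the stationary workload of a server of speed $p>p_0$.

**Corollary 4.4.** *Assume $m<\infty$, and also (K) if $p\ge p_*$. Then $\mathbb P[V\ge u]$ has the three equivalents of Theorem 4.1, with other positive constants.*

*Proof.* Apply the decomposition of Proposition 4.3 backwards in time. Let $\mathcal E$ be the event that $L[-s,0)<ps$ for all $s>0$. Up to a null set it is the event that the server is idle, so its probability is $1-p_0/p$. By stationarity, $\mathbb P[V\ge u]=\mathbb P[\mathcal E]\,\psi_1(u)$, where $\psi_1$ is computed with the law of $\Pi_0$ given $\mathcal E$.

This law is admissible by Remark 2.3. It charges $\emptyset$, because given the past, $\Pi_0$ is Poisson with finite mean. Steps 1–3 with $z=1$ therefore give a positive limit. ∎

### 4.5 Stop-loss premiums

As in [13], but without discounting, let $K_T=\sum_{i\le H_T}\tilde X_i$ be the covered loss. The pairs $(X_i,\tilde X_i)$ are i.i.d. and independent of the arrivals, and $\tilde X_1\ge0$ is bounded with positive mean.

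**Theorem 4.5.** *Under the assumptions of Theorem 3.5, suppose that $X_1$ is nonlattice and that $M(\theta_T)=\zeta_T$ for some $\theta_T$ near which $M$ is finite. Then, as $u\to\infty$,*
$$
\mathbb P[L_T>u]\sim\frac{C_T}{\theta_T\,a_{\theta_T}^{\alpha}}\,u^{\alpha-1}e^{-\theta_Tu},\qquad\mathbb E[(L_T-u)^+]\sim\frac{\mathbb P[L_T>u]}{\theta_T},
$$
$$
\mathbb E\big[K_T\mathbf 1_{\{L_T>u\}}\big]\sim\frac{\mathbb E[\tilde X_1e^{\theta_TX_1}]}{M'(\theta_T)}\;u\,\mathbb P[L_T>u].
$$

*Proof.* Embrechts, Maejima and Teugels [7] prove the following. If $w_n\sim Cn^{\beta}M(\theta)^{-n}$ with $\theta>0$, the claims are nonlattice and $M'(\theta)<\infty$, then
$$
\sum_nw_n\mathbb P[S_n>u]\sim C\theta^{-1}a_\theta^{-\beta-1}u^\beta e^{-\theta u}.
$$
With Theorem 3.5 this gives the first formula. The second follows by integration.

By symmetry of the claims, $\mathbb E[K_T\mathbf 1_{\{L_T>u\}}]=\mathbb E[\tilde X_1h(u-X_1)]$, where
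$$
h(x)=\sum_{n\ge0}(n+1)\,\mathbb P[H_T=n+1]\,\mathbb P[S_n>x].
$$
The same result gives $h(x)\sim x\,\mathbb P[L_T>x]/M'(\theta_T)$. In particular $h(x)\le C(1+x^+)^\alpha e^{-\theta_Tx}$ on $\mathbb R$, and dominated convergence concludes. ∎

For bounded claims, the Poisson stop-loss premium decays faster than any exponential. The ratio of the Hawkes premium to the Poisson premium thus grows faster than any exponential in the retention $u$, however weak the excitation.

## 5 Technical material

### 5.1 A renewal estimate

**Lemma 5.1.** *Under (K), $\sum_{j\ge1}\phi^{*j}=1/m+k$ with $|k(s)|\le C(1+s)^{-2-\delta}$.*

*Proof.* Let $j=\bar\phi-\phi$, which is $O((1+s)^{-3-\delta})$. Its Laplace transform satisfies $1+\hat j(\lambda)=(1-\hat\phi(\lambda))(1+1/\lambda)$. This has no zero in $\operatorname{Re}\lambda\ge0$ and equals $m$ at $0$. By the Paley–Wiener theorem [10, Chapter 2], there is $r\in L^1$ with $(1+\hat j)(1+\hat r)=1$.

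The function $r=-j-j*r$ is bounded. Differentiating the transforms gives $s\,r=-(\delta_0+r)^{*2}*(s\,j)$. Convolution of integrable functions preserves a bound $O((1+s)^{-\beta})$. So this bound on $r$, for $\beta\le2+\delta$, improves to exponent $\beta+1$. By iteration, $r=O((1+s)^{-3-\delta})$.

Finally, $1/(1-\hat\phi)=(1+1/\lambda)(1+\hat r)$ gives $k(s)=r(s)-\int_s^\infty r$. ∎

### 5.2 Proof of Proposition 3.2

For $s\ge0$, put
$$
v_s=\varepsilon+\int_0^\infty\phi(r)y_{s-r}dr,\qquad f=\varepsilon+e^v-1-v,\qquad h_s=\int_s^\infty\phi(r)y_{s-r}dr.
$$
Then $y=e^v-1$, $|h|\le\bar\phi$, and $y=\phi*y+f+h$. Solve this renewal equation with Lemma 5.1, and set $w_s=2\int_0^\infty h+2\int_0^sf$. We get
$$
v=\varepsilon+w+k*f+\tilde h,\qquad w'=2f,\tag{5.1}
$$
where $\tilde h_s=h_s+(k*h)_s-2\int_s^\infty h=O((1+s)^{-2-\delta})$.

**Step 1: a normal form.** Suppose that
$$
|v_s|\le2C_0/d_s\quad\text{on }[0,s_1],\qquad s_1\le t.\tag{5.2}
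$$
In Steps 1 and 2, constants may depend on $C_0$ but not on $D$, $t$, $s_1$ or $\varepsilon\in\mathcal D_t$. On $[0,1]$ all quantities are bounded, so we consider $s\ge1$.

Since $|\omega|\le1/d$, we have $f=O(d^{-2})$. Lemma 3.1(ii) gives $d_r^{-2}\le C(|\omega|^2+(1+r)^{-2}+(1+t-r)^{-2})$. Consequently
$$
\int_{d_s/2}^s|k(r)|\,d_{s-r}^{-2}\,dr\le Cd_s^{-2-\delta}.
$$
For $r\le d_s/2$ we have $d_{s-r}\asymp d_s$. Hence (5.1) gives $v=w+O(d^{-2})$, and then $f=\varepsilon+w^2/2+O(d^{-3})$.

As $w'=O(d^{-2})$, it follows that $|f_{s-r}-f_s|\le C(1+r)d_s^{-3}$ for $r\le d_s/2$. With $k_0=\int_0^\infty k$, this yields $k*f=k_0f+O(d^{-2-\delta})$, that is,
$$
v=w+\varepsilon+k_0(\varepsilon+w^2/2)+O(d^{-2-\delta}).\tag{5.3}
$$
Insert this into $w'=\omega^2+v^2+v^3/3+O(d^{-4})$. With $\kappa=k_0+1/3$,
$$
w'=(\omega^2+w^2)(1+\kappa w)+\tfrac23\omega^2w+O(d^{-3-\delta}).
$$
So $x=w+\omega^2/3$ satisfies
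$$
x'=(\omega^2+x^2)(1+\kappa x)+O(d^{-3-\delta}).\tag{5.4}
$$

**Step 2: a nearly conserved quantity.** Put $\eta=x-W$ and $B=\chi^2\eta+\kappa\log\chi$. Wherever $|\eta|\le d^{-7/4}$, equation (5.4) and $\delta\le1/2$ give
$$
\eta'=2W\eta+\kappa W\chi^{-2}+O(d^{-3-\delta}).
$$
Since $\chi'=-W\chi$, this means
$$
|B'|\le C|\chi|^2d^{-3-\delta}.\tag{5.5}
$$
If $|\eta|\le d^{-7/4}$ on $[D,s]$, Lemma 3.1(iii) now yields
$$
d_s^2|\eta_s|\le C\Big(|B_D|+1+\log d_s+|\omega|se^{-2s|\operatorname{Im}\omega|}+\int_D^sd_r^{-1-\delta}e^{-2(s-r)|\operatorname{Im}\omega|}dr\Big).
$$
By Lemma 3.1(ii), the integral is at most $C+C|\omega|^{1+\delta}\min(t,1/|\operatorname{Im}\omega|)$. By Lemma 3.1(i), the last two terms are therefore bounded, and
$$
|\eta_s|\le C(|B_D|+1+\log d_s)\,d_s^{-2}.\tag{5.6}
$$

**Step 3: the case $\varepsilon=0$.** Let $\underline y_s=-A/(A+s^+)$. Distinguishing whether $r\le(A+s)/2$ gives
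$$
\underline y_s-\underline y_{s-r}\le\frac{2Ar+4r^2}{(A+s)^2},\qquad s\ge0.
$$
For large $A$, it follows that $\int\phi(r)\underline y_{s-r}dr\ge\underline y_s-\underline y_s^2/2\ge\log(1+\underline y_s)$. So $\underline y$ is a subsolution of (2.1).

Next let $a=\min(1-\rho z_0,\int(r\wedge1)\phi(r)dr)$. Put $\bar y_s=-a$ for $s<0$, and $\bar y_s=-a/(2+s)$ for $s\ge0$. Then $\bar y_s-\bar y_{s-r}\ge a(r\wedge1)/(2+s)^2$. Hence $\int\phi(r)\bar y_{s-r}dr\le\bar y_s-\bar y_s^2\le\log(1+\bar y_s)$, and $\bar y$ is a supersolution.

By comparison, and since $v^0\in[-1,0]$, we have $|v^0_s|\asymp1/(1+s)$. Fix $C_0$ such that $|v^0_s|\le C_0/(1\vee s)$, and such that $|W|\le(C_0-1)/d$ in Lemma 3.1.

Step 1 applies for $\varepsilon=0$, so $|w^0_s|\asymp1/s$ for large $s$. Then (5.4) gives $(1/w^0)'=-1+O(1/s)$, whence $\eta^0_s=O(s^{-2}\log s)$. By (5.5), $B^0_s$ converges to a finite limit $B_\infty$. In particular $B^*=\sup_{s\ge1}|B^0_s|$ is finite.

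**Step 4: continuation.** Fix $D$ large. As $t\to\infty$, the solution on $[0,D]$ converges uniformly to the solution for $\varepsilon=0$, uniformly in $\varepsilon\in\mathcal D_t$. For large $t$, therefore, (5.2) holds strictly on $[0,D]$, $|B_D|\le B^*+1$, and $|\eta_D|<d_D^{-7/4}$.

On $[D,t]$ we have $d\ge cD$. As long as (5.2) and $|\eta|\le d^{-7/4}$ hold, (5.6) and (5.3) give the stronger bounds
$$
|\eta|\le\tfrac12d^{-7/4},\qquad|v|\le|W|+|\eta|+Cd^{-2}\le C_0/d,
$$
provided that $D$ was chosen large enough. By continuity, the solution and both bounds extend to $[0,t]$.

Thus $y=W+O(d^{-7/4})$ on $[1,t]$. Finally, $y$ is close to $y^0\in[-1,0]$ on $[0,D]$, and $|y|\le C/D$ on $[D,t]$. Since $\rho z_1>1$, we obtain $|1+y|\le\rho z_1$. ∎

### 5.3 Proof of Proposition 3.3

Take $\varepsilon=\varepsilon_t$ and $\bar t=t+D=\pi/\omega$, so that $d_s\asymp1\vee\min(s,\bar t-s)$. The functions $r\mapsto(v,w)_{\bar t-r}$ are bounded. They are asymptotically equicontinuous by (5.1), because $f$ is bounded, $k\in L^1$ and $\tilde h_{\bar t-r}\to0$. Any subsequential limit $(\hat v,\hat w)$ on $[D,\infty)$ satisfies
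$$
\hat v(r)=\hat w(r)+\int_0^\infty k(s)\hat f(r+s)\,ds,\qquad\hat w'=-2\hat f,\qquad\hat f=e^{\hat v}-1-\hat v.\tag{5.7}
$$
We show that this limit is unique.

By (5.5), $|B_{\bar t-r}-B_s|\le C(s^{-\delta}+r^{-\delta})$ for fixed $s,r\ge D$ and large $t$. Let $t\to\infty$ and then $s\to\infty$. Since $\chi_{\bar t-r}\to r$ and $W_{\bar t-r}\to1/r$, we find, using also (5.3),
$$
\hat w(r)=\frac1r+\frac{B_\infty-\kappa\log r}{r^2}+O(r^{-2-\delta}),\qquad\hat v=\hat w+\frac{k_0}2\hat w^2+O(r^{-2-\delta}).
$$
For two limits, the quantities
$$
N_w=\sup_{r\ge A}r^{2+\delta}|\hat w_1-\hat w_2|,\qquad N_v=\sup_{r\ge A}r^{2+\delta}|\hat v_1-\hat v_2|
$$
are therefore finite. As $r\to\infty$, we have $|\hat f_1-\hat f_2|\le(1+o(1))r^{-1}|\hat v_1-\hat v_2|$. So (5.7) gives, as $A\to\infty$,
$$
N_v\le N_w+CA^{-1}N_v,\qquad N_w\le\frac{2+o(1)}{2+\delta}N_v.
$$
Both quantities vanish for large $A$. Gronwall's lemma applied to (5.7) extends the equality to $[D,A]$. The function $\hat y=e^{\hat v}-1$ is the required limit. ∎

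### 5.4 Proof of Theorem 3.5

Take $z=1$ in (2.4), and write $\beta=\Phi(0)$ and $q=1/F$. Then $\log(F/\zeta)=\Phi*(F-1)$, and differentiation gives
$$
q'=-\beta+q\,(\Phi-\Phi'*F),\qquad q_0=1/\zeta.\tag{5.8}
$$
Since $\Phi\ge\beta/2$ near $0$, every nonnegative nondecreasing function $j$ satisfies
$$
(\Phi*j)_s\ge c\int_0^sj,\qquad s\le T+1.\tag{5.9}
$$

**Step 1: the explosion point.** For real $\zeta\ge1$, $F$ is nondecreasing in $s$. By (5.9), $|\Phi-\Phi'*F|\le C(1+\log F)$. Hence, on $[0,T+1]$, we have $q'\in[-2\beta,-\beta/2]$ once $q$ is below a threshold that does not depend on $\zeta$.

Let $\zeta_T$ be the supremum of those $\zeta$ whose solution exists on $[0,T]$. It is finite, since $q_0=1/\zeta$. These $\zeta$ form an open set containing $\zeta_*$. So $\zeta_T>\zeta_*$, and the solution $F^*$ at $\zeta_T$ explodes by time $T$. If it exploded earlier, then $q$ would become very small before $T$ for slightly smaller $\zeta$, forcing an explosion before $T$, which is impossible. Thus $F^*$ explodes at $T$, and $F^*_s\sim1/(\beta(T-s))$.

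**Step 2: regularity up to the circle.** Let $\mathcal Z=\{1\le|\zeta|\le\zeta_T\}$. On this set $|F|\le F^*$, so
$$
|\Phi-\Phi'*F|\le l(s):=C(1+|\log(T-s)|),
$$
and $l$ is integrable. By (5.8) and Gronwall's lemma, $q$ extends continuously to $[0,T]\times\mathcal Z$. Applying that lemma in both time directions, and using $|q_s|\ge c(T-s)$, gives
$$
|q_s|\asymp|q_T|+T-s.\tag{5.10}
$$
Denoting $\partial_\zeta$ by a dot, we have
$$
\dot q'=\dot q\,(\Phi-\Phi'*F)+q\,\big(\Phi'*(\dot q/q^2)\big).
$$
By (5.10), $|q_s|\int_0^s|q|^{-2}\le C$. Thus $|\dot q'_s|\le Cl(s)\sup_{[0,s]}|\dot q|$, and $\dot q$ also extends continuously.

At $\zeta=\zeta_T$, the function $Y=\zeta\dot F/F$ solves $Y=1+\Phi*(FY)$. The product $FY=\mathbb E[N_s\zeta^{N_s}]$ is nondecreasing in $s$. By (5.9), $(\log Y)'=\beta F+O(1)$, while $(\log F)'=\beta F+O(l)$. So $Y/F=-\zeta\dot q$ stays bounded away from $0$. Consequently, for some $c_1>0$,
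$$
q_T(\zeta)\sim c_1(1-\zeta/\zeta_T)\qquad\text{as }\zeta\to\zeta_T\text{ in }\mathcal Z.
$$

The function $q_T$ has no other zero in $\mathcal Z$. At such a zero, (5.8) would give $|F_s|/F^*_s\to1$ as $s\to T$. But
$$
\log(F^*_s/|F_s|)\ge\big(\Phi*(F^*-\operatorname{Re}F)\big)_s,
$$
and a childless root gives $F^*-\operatorname{Re}F\ge e^{-\rho}(\zeta_T-\operatorname{Re}\zeta)>0$.

**Step 3: coefficients.** Let $P(\zeta)=\mathbb E[\zeta^{H_T}]=\exp(\mu\int_0^T(F-1))$. For $1\le|\zeta|<\zeta_T$,
$$
\beta\int_0^TF=-\log(\zeta q_T)+\int_0^T\Phi-\int_0^T(\Phi(T-r)-\beta)F_r\,dr.
$$
The last integrand is bounded, so its integral is continuous on $\mathcal Z$. By (5.10), the derivative of this integral in $\zeta$ is $O(1+|\log|q_T||)$. It follows that, as $\zeta\to\zeta_T$ within the disc,
$$
P(\zeta)\sim C(1-\zeta/\zeta_T)^{-\alpha},\qquad\zeta P'(\zeta)\sim C\alpha(1-\zeta/\zeta_T)^{-\alpha-1}.
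$$
Away from $\zeta_T$, $P'$ is bounded in the disc.

Apply Cauchy's formula on the circle $|\zeta|=\zeta_T(1-1/n)$. Since $\alpha+1>1$, a remainder $o(|1-\zeta/\zeta_T|^{-\alpha-1})$ has coefficients $o(n^\alpha\zeta_T^{-n})$. The binomial series then gives $n\,\mathbb P[H_T=n]\sim C_Tn^\alpha\zeta_T^{-n}$. ∎
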